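\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\A}{\mathbb A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\T}{\mathsf T}

\title{The sharp $F$-regularity threshold for off-diagonal Gram maps\\
in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
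Xie proved that, in characteristic zero, the off-diagonal Gram map of $h$
vectors in an $M$-dimensional quadratic space is flat with fibers having
rational singularities if and only if
$M>F(h):=\max_{2\le r\le h}(2h-r+1-2h/r)$, and asked whether the same bound
suffices in odd characteristic. We prove that it does. In every odd
characteristic, the map is flat with strongly $F$-regular fibers if and only
if $M>F(h)=2h-2\sqrt{2h}+O(1)$. The best previous bound valid in all odd
characteristics was $M\ge 3h-4$. We also prove that the zero fiber is an
$F$-pure complete intersection if and only if $M\ge F(h)$. For all $M$ and
$h$, the $F$-pure threshold of its ideal equals the characteristic-zero log
canonical threshold.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from
two, and give $k^M$ a nondegenerate symmetric bilinear form. Fix $M\ge1$ and
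$h\ge2$, and put $e=\binom h2$. Let $v_1,\dots,v_h$ be the columns of a
generic $M\times h$ matrix $V$, and set
\[
 f_{ij}=\langle v_i,v_j\rangle,\qquad
 I_{M,h}=(f_{ij}:i<j),\qquad R_{M,h}=k[V]/I_{M,h}.
\]
For a simple graph $\Gamma$ on $\{1,\dots,h\}$, let
$\Phi_\Gamma=(f_{ij})_{ij\in E(\Gamma)}:\A^{Mh}\to\A^{|E(\Gamma)|}$. Its zero
fiber is defined by the Lov\'asz--Saks--Schrijver ideal of $\Gamma$
\cite{CW}. For the complete graph, $\Phi_\Gamma$ is the off-diagonal Gram map,
and its zero fiber $\operatorname{Spec}R_{M,h}$ is the scheme of orthogonal
frames. Put
\begin{align*}
 F(h)&=\max_{2\le r\le h}\Bigl(2h-r+1-\frac{2h}r\Bigr),\\
 \theta(M,h)&=\min\Bigl\{e,\ \min_{0\le j\le h-2}
   \Bigl(\binom{j+1}2+\frac{M(h-j)}2\Bigr)\Bigr\}.
\end{align*}

\subsection*{Previous results}
Casabella and Sammartano determined when $I_{M,h}$ is a complete intersection
and when it is prime. They asked whether $R_{M,h}$ has rational or
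$F$-rational singularities in the prime range \cite[Question 8.1]{CS}.

Xie \cite[Theorems 1.1 and 1.2]{Xie} settled characteristic zero. There the
off-diagonal Gram map is FRS (flat, with reduced fibers having rational
singularities) if and only if $M>F(h)$, and the log canonical threshold of
$I_{M,h}$ is $\theta(M,h)$.

In characteristic $p>2$, the following was known.
\begin{itemize}
\item $R_{M,h}$ is strongly $F$-regular for $M\ge3h-4$, by a theorem of
Tolosa Villarreal \cite[Theorem 3.2]{TV}.
\item $F$-rationality of $R_{M,h}$ requires $M>F(h)$ \cite[Section 8]{Xie}.
\item For $M>F(h)$, Xie's theorem and reduction modulo $p$ \cite{Hara,MS} give
$F$-rationality when $p$ exceeds an unspecified bound depending on $M$
and~$h$.
\end{itemize}
Whether $M>F(h)$ suffices in every odd characteristic, even for the zero
fiber, is left open in \cite[Sections 1.2 and 8]{Xie}.

\subsection*{New results}
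From now on $k$ is algebraically closed of arbitrary characteristic $p\ge3$.

\begin{mainthm}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item[(1)] $M>F(h)$.
\item[(2)] $R_{M,h}$ is $F$-rational.
\item[(3)] $R_{M,h}$ is strongly $F$-regular.
\item[(4)] For every graph $\Gamma$ on $h$ vertices, $\Phi_\Gamma$ is flat and
all its geometric fibers are integral, strongly $F$-regular complete
intersections.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
The ring $R_{M,h}$ is an $F$-pure complete intersection if and only if
$M\ge F(h)$. In that case every $\Phi_\Gamma$ is flat with $F$-pure geometric
fibers.
\end{mainthm}

\begin{mainthm}\label{thm:C}
Let $\mm$ be the homogeneous maximal ideal of $k[V]$. For all $M\ge1$,
$h\ge2$, and every power $q$ of $p$,
\[
 \max\{N: I_{M,h}^N\not\subset\mm^{[q]}\}=(q-1)\,\theta(M,h).
\]
In particular, the $F$-pure threshold of $I_{M,h}$ is $\theta(M,h)$.
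\end{mainthm}

The new part of Theorem~\ref{thm:A} is that (1) implies the other three
statements. This answers Xie's question and completes the answer to
\cite[Question 8.1]{CS}. The values of $M$ from which strong $F$-regularity is
guaranteed in every odd characteristic compare as follows.
\begin{center}
\begin{tabular}{lrrrrrrrr}
\toprule
$h$&3&4&5&6&8&12&50&100\\
\midrule
previous bound $3h-4$&5&8&11&14&20&32&146&296\\
sharp bound $\lfloor F(h)\rfloor+1$&3&4&5&7&10&16&82&173\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:A} also implies the main theorem of \cite{Xie}, because
having rational singularities is equivalent to having $F$-rational type
\cite{Smith,Hara,MS}. Our proofs do not use the characteristic-zero results.
As in \cite{Xie}, sharpness refers to the complete graph, and hence to a bound
uniform over graphs. We do not treat characteristic two.

\subsection*{Method}
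By Fedder's criterion, we must show that certain polynomials in the entries of
the Gram matrix lie outside $\mm^{[q]}$. Section~\ref{sec:transfer} proves an
exact coefficient formula that moves this problem to the space of symmetric
matrices. For $n$ vectors, the dimension $M$ enters only through the weight
\[
 (\Delta_t\Delta_{t-2}\Delta_{t-4}\cdots)^{(q-1)/2},\qquad t=2n-M,
\]
where $\Delta_i$ is a leading principal minor. We then have to differentiate
this weight in rank-one directions without annihilating it.
Section~\ref{sec:peel} does so by letting the directions collide. The limiting
operators shrink a chain of principal minors to a smaller chain, with
coefficient $\pm1$. This is why no odd prime is exceptional. The coefficient
formula needs $M>n$, and Section~\ref{sec:descent} removes that restriction by
localizing at an isotropic vector.

Lemma~\ref{lem:quadric} is a quadratic variant of Glynn's coefficient identity
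for determinants \cite{Glynn}. Using initial terms of products of minors to
detect Frobenius splitting is a standard technique; see, for example,
\cite{MSV,PTW}. The collisions are the familiar limits of points used in the
study of border rank.

\section{Preliminaries}

Throughout, $q>1$ is a power of $p$, and $\kappa=(q-1)/2$. We write
$[n]=\{1,\dots,n\}$.

\subsection*{The numerical conditions}
For an integer $t$, let
\[
 w(t)=t+(t-2)+(t-4)+\cdots,
\]
where only the positive terms are included. Thus $w(t)=0$ for $t\le0$. The
first $r$ terms of the progression $t,t-2,\dots$ have sum $r(t+1-r)$.

Take $t=2h-M$. Then $w(t)=\max_{0\le r\le h}r(t+1-r)$, and the values at
$r=0,1$ are less than $2h$. The inequality $M>2h-r+1-2h/r$ is equivalent to
$2h>r(t+1-r)$, and likewise for the weak inequalities. For $j=h-r$ we have
\[
 \binom{j+1}2+\frac{Mr}2=\binom{h+1}2-\frac{r(t+1-r)}2 .
\]
Therefore
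\begin{gather}
 M>F(h)\iff 2h>w(t),\qquad M\ge F(h)\iff 2h\ge w(t),\label{eq:num1}\\
 \theta(M,h)=\binom{h+1}2-\max\Bigl\{h,\frac{w(t)}2\Bigr\}.\label{eq:num2}
\end{gather}

\subsection*{The full Gram map}
All nondegenerate symmetric forms on $k^M$ are equivalent, so we use
\[
 \langle v,v'\rangle=\sum_{a=1}^M v_av'_{M+1-a}.
\]
Let $S_{M,n}=k[v_{aj}:a\in[M],\,j\in[n]]$, with homogeneous maximal ideal
$\mm$. Let $g=(g_{ij})$ be a generic symmetric $n\times n$ matrix, and let
$G_n=k[g_{ij}:i\le j]$, with homogeneous maximal ideal $\nn$. Define
\[
 \mu=\mu_{M,n}:G_n\to S_{M,n},\qquad g_{ij}\mapsto\langle v_i,v_j\rangle .
\]
For a homogeneous ideal $\fa\subset\nn$, put
\[
 \nu_{M,n}(\fa)=\max\{N\ge0:\mu(\fa^N)\not\subset\mm^{[q]}\}.
\]
A polynomial lies outside $\mm^{[q]}$, or outside $\nn^{[q]}$, exactly when it
contains a monomial with all exponents at most $q-1$. Both ideals are invariant
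under linear changes of variables. For $\gamma\in\GL_n(k)$ and $\psi\in G_n$,
write $\psi^\gamma(g)=\psi(\gamma g\gamma^\T)$.

For $K\subset[n]$, let $\Delta(K)$ be the principal minor of $g$ on $K$, with
$\Delta(\emptyset)=1$. Put $\Delta_i=\Delta([i])$ for $1\le i\le n$, and
$\Delta_i=1$ for $i\le0$. For $t\le n$, define
\[
 \sigma_t=\Delta_t\Delta_{t-2}\Delta_{t-4}\cdots .
\]
This polynomial is homogeneous of degree $w(t)$.

\subsection*{Facts about $F$-singularities}
Let $R$ be essentially of finite type over $k$. We say that $c\in R$
\emph{splits} if, for some $q$, there is an additive map $\varphi:R\to R$ with
$\varphi(a^qb)=a\varphi(b)$ and $\varphi(c)=1$. The ring is $F$-pure if $1$
splits. It is strongly $F$-regular if every element outside the minimal primes
splits. We use the following standard results.

\begin{enumerate}
\item[(F1)] (Fedder's criterion \cite{Fedder,Glassbrenner}.) Let $S$ be a
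standard graded polynomial ring over $k$, and let $f_1,\dots,f_r\in\mm$ and
$c\in S$ be homogeneous. If $c(f_1\cdots f_r)^{q-1}\notin\mm^{[q]}$ for some
$q$, then $c$ splits in $S/(f_1,\dots,f_r)$. The converse holds if the $f_i$
form a regular sequence.
\item[(F2)] If $R$ is reduced, $c$ is a nonzerodivisor that splits, and $R_c$
is regular, then $R$ is strongly $F$-regular \cite[Theorem 3.3]{HH1}.
\item[(F3)] Strong $F$-regularity is a local and open condition, and it passes
to direct summands. Strongly $F$-regular rings are $F$-rational, $F$-rational
rings are normal, and Gorenstein $F$-rational rings are strongly $F$-regular.
A local ring is $F$-rational if its quotient by a regular sequence is
$F$-rational. See \cite[Section 3]{HH1} and \cite[Section 4]{HH2}.
\end{enumerate}
The first assertion in (F1) needs no hypothesis on the height. Indeed, $S$ is
free over $S^q$ on the monomials with exponents less than $q$. By homogeneity,
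one coordinate of $c(f_1\cdots f_r)^{q-1}$ is a nonzero constant. Multiply by
$(f_1\cdots f_r)^{q-1}$ and take the $q$th root of that coordinate. This map
preserves $(f_1,\dots,f_r)$ and sends $c$ to a nonzero constant.

\section{A coefficient formula for the Gram map}\label{sec:transfer}

\begin{lemma}\label{lem:quadric}
Let $m\ge0$ and $y=(y_1,\dots,y_{m+2})^\T$. Let $C$ be a symmetric matrix of
size $m+2$ and $L$ an $m\times(m+2)$ matrix, both over a commutative
$k$-algebra. Write $Ly=(\ell_1,\dots,\ell_m)^\T$. The coefficient of
$(y_1\cdots y_{m+2})^{q-1}$ in $(\ell_1\cdots\ell_m\cdot y^\T Cy)^{q-1}$ is
\[
 \left((-1)^{m+1}\det\begin{pmatrix}C&L^\T\\L&0\end{pmatrix}\right)^{\kappa}.
\]
\end{lemma}

\begin{proof}
This is a polynomial identity in the entries of $C$ and $L$, so we may take
them to be general matrices over $k$.

The group $\GL_{m+2}$ acts on the one-dimensional top-degree part of
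$k[y]/(y_1^q,\dots,y_{m+2}^q)$ by a character. Diagonal matrices show that this
character is $\det^{q-1}$. Hence a substitution $y\mapsto\gamma y$ multiplies
both sides of the identity by $\det(\gamma)^{q-1}$. We may therefore assume
that $\ell_i=y_i$ and that $y^\T Cy\equiv2y_{m+1}y_{m+2}$ modulo
$(y_1,\dots,y_m)$. The coefficient is then $2^{q-1}=1$, and the determinant is
$(-1)^{m+1}$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $M>n\ge1$ and $t=2n-M$. There are a squarefree monomial
$\omega\in S_{M,n}$ and a sign such that, for all $\psi\in G_n$,
\[
 \text{coefficient of }\omega^{q-1}\text{ in }\mu(\psi)
 \;=\;\pm\,\text{coefficient of }\prod_{i\le j}g_{ij}^{q-1}
 \text{ in }\psi\,\sigma_t^\kappa .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: active and passive variables.}
Put $u=\lfloor M/2\rfloor$. For $j\in[n]$, define an integer $a_j$ and a set
$Z_j\subset[M]$ by
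\[
\begin{array}{lll}
 a_j=j-1,& Z_j=\{u,\,M+1-u\}&\text{if }j\le u,\\[2pt]
 a_j=M-j-1,& Z_j=\{M-j,\dots,j+1\}&\text{if }j>u.
\end{array}
\]
In both cases $0\le a_j\le u-1$. The set $Z_j$ is stable under
$b\mapsto M+1-b$, and its elements exceed $a_j$. Moreover,
\begin{equation}\label{eq:aj}
 j-1-a_j=\max\{0,2j-M\}.
\end{equation}
The set $Y_j=Z_j\sqcup\{M+1-a_j,\dots,M\}$ has $j+1$ elements. Call $v_{bj}$
\emph{active} if $b\in Y_j$, and \emph{passive} otherwise.

Let $x_j=(v_{ai})_{a\le a_j,\ i<j}$. All its entries are passive. Indeed, if
$i\le u$ then $\min Y_i=u>a_j$, and if $u<i<j$ then $\min Y_i=M-i>a_j$. Let
$g_{<j}$ be the leading submatrix of $g$ of size $j-1$, and put
\[
 P_j=\det\begin{pmatrix}g_{<j}&x_j^\T\\x_j&0\end{pmatrix},\qquad P_1=1 .
\]
This is a polynomial in the passive variables with coefficients in $G_{j-1}$.

\smallskip
\emph{Step 2: one column.}
Let $\Lambda$ be the polynomial ring in all passive variables, modulo their
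$q$th powers. Let $\bar S_j$ be the polynomial ring over $\Lambda$ in the
active variables of the first $j$ columns, modulo their $q$th powers. Define
$\bar G_j$ in the same way from the variables $g_{ii'}$ with $i\le i'\le j$.
Thus $\bar S_0=\bar G_0=\Lambda$, and $\mu$ induces $\Lambda$-algebra maps
$\bar G_j\to\bar S_j$.

Let $\alpha_j:\bar S_j\to\bar S_{j-1}$ extract the coefficient of
$\prod_{b\in Y_j}v_{bj}^{q-1}$. Let $\beta_j:\bar G_j\to\bar G_{j-1}$ extract
the coefficient of $\prod_{i\le j}g_{ij}^{q-1}$. We claim that
\begin{equation}\label{eq:column}
 \alpha_j(\mu(\psi))=\pm\,\mu\bigl(P_j^\kappa\,\beta_j(\psi)\bigr)
 \qquad(\psi\in\bar G_j),
\end{equation}
with a sign independent of $\psi$.

Both sides are $\bar G_{j-1}$-linear, so we may take
$\psi=\prod_{i\le j}g_{ij}^{m_i}$ with all $m_i\le q-1$. The degree of
$\mu(\psi)$ in the active variables of column $j$ is at most
$m_1+\dots+m_{j-1}+2m_j$. This is less than $(j+1)(q-1)$ unless all $m_i=q-1$.
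So both sides vanish unless all $m_i=q-1$.

In the remaining case, only the top-degree part of each
$\langle v_i,v_j\rangle$ in those variables contributes. Order the variables
by listing those indexed by $Z_j$ first, followed by
$v_{Mj},v_{M-1,j},\dots,v_{M+1-a_j,j}$. Let $U=(v_{bi})_{b\in Z_j,\,i<j}$, and
let $J$ be the antidiagonal permutation matrix of size $|Z_j|$.
Lemma~\ref{lem:quadric} applies with $m=j-1$. The determinant in that lemma is
\[
 \det\begin{pmatrix}J&0&JU\\0&0&x_j\\U^\T J&x_j^\T&0\end{pmatrix}
 =\pm\det\begin{pmatrix}U^\T JU&x_j^\T\\x_j&0\end{pmatrix},
\]
by taking the Schur complement of $J$.

If $j\le u$, then $x_j$ is square, so the last determinant does not depend on
its upper left block. If $j>u$, then
$\mu(g_{<j})=U^\T JU+x_j^\T y+y^\T x_j$, where
$y=(v_{M+1-a,i})_{a\le a_j,\,i<j}$. Block row and column operations then
replace $U^\T JU$ by $\mu(g_{<j})$. In both cases the last determinant is
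$\mu(P_j)$. This proves \eqref{eq:column}.

Apply \eqref{eq:column} for $j=n,n-1,\dots,1$. Since $\beta_i$ is
$\bar G_{j-1}$-linear for $i\ge j$, we obtain
\begin{equation}\label{eq:allcolumns}
 \alpha_1\cdots\alpha_n(\mu(\psi))
 =\pm\,\beta_1\cdots\beta_n\bigl(\psi\,(P_1\cdots P_n)^\kappa\bigr)
 \quad\text{in }\Lambda .
\end{equation}

\emph{Step 3: the passive variables.}
Order the monomials in the passive variables lexicographically, with
$v_{ai}>v_{a'i'}$ if $a<a'$, or if $a=a'$ and $i>i'$. Laplace expansion gives
\[
 P_j=\sum_{K,K'}\pm\det(x_{j,K})\det(x_{j,K'})
       \det\bigl(g_{[j-1]\setminus K,\ [j-1]\setminus K'}\bigr).
\]
Here $K$ and $K'$ run over the $a_j$-element subsets of $[j-1]$, and $x_{j,K}$
is the submatrix of $x_j$ on the columns $K$.

The largest monomial in any maximal minor of $x_j$ is
$\omega_j=\prod_{a=1}^{a_j}v_{a,j-a}$. It occurs only in the minor on the last
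$a_j$ columns. By \eqref{eq:aj}, the leading term of $P_j$, as a polynomial
over $G_n$, is therefore $\pm\Delta_{2j-M}\,\omega_j^2$. Since $G_n$ is a
domain, the leading term of $(P_1\cdots P_n)^\kappa$ is
\[
 \pm\,\sigma_t^\kappa\,(\omega_1\cdots\omega_n)^{q-1}.
\]
The variable $v_{a,j-a}$ determines both $a$ and $j$, so
$\omega_1\cdots\omega_n$ is squarefree. Take the coefficient of
$(\omega_1\cdots\omega_n)^{q-1}$ in \eqref{eq:allcolumns}, for $\psi\in G_n$.
This proves the proposition, with $\omega$ equal to $\omega_1\cdots\omega_n$
times the product of all active variables.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $M>n\ge1$, $t=2n-M$, and $\psi\in G_n$. If
$\psi\,(\sigma_t^\gamma)^\kappa\notin\nn^{[q]}$ for some $\gamma\in\GL_n(k)$,
then $\mu(\psi)\notin\mm^{[q]}$.
\end{corollary}

\begin{proof}
The map $\mu$ is $\GL_n$-equivariant, so we may assume $\gamma=1$. Choose a
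monomial $\chi$ such that $\chi\psi\sigma_t^\kappa$ contains
$\prod_{i\le j}g_{ij}^{q-1}$. By Proposition~\ref{prop:transfer},
$\mu(\chi)\mu(\psi)\notin\mm^{[q]}$.
\end{proof}

\section{Differentiating a chain of principal minors}\label{sec:peel}

\subsection{Rank-one directions and their limits}
For a symmetric $n\times n$ matrix $A$ over $k$, define operators
$\partial_A^{(i)}$ on $G_n$ by
\[
 \psi(g+zA)=\sum_{i\ge0}z^i\,\partial_A^{(i)}\psi(g),
\]
and put $D_A=\partial_A^{(q-1)}$. All these operators commute. For $i<q$ they
are linear over $q$th powers, so they preserve $\nn^{[q]}$. They satisfy
\[
 \partial_{A+A'}^{(m)}=\sum_i\partial_A^{(i)}\partial_{A'}^{(m-i)},\qquad
 \partial_A^{(i)}\partial_A^{(m)}=\binom{i+m}{i}\partial_A^{(i+m)} .
\]
Since $\binom{q-1+i}{i}=0$ in $k$ for $1\le i\le q-1$, it follows that
\begin{equation}\label{eq:rules}
 D_{\lambda A}=\lambda^{q-1}D_A,\qquad
 D_AD_{A'+\lambda A}=D_AD_{A'}\qquad(\lambda\in k).
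\end{equation}

Let $E_{ij}$ be the symmetric matrix with $1$ in positions $(i,j)$ and $(j,i)$
and zeros elsewhere. Write $D_{ij}=D_{E_{ij}}$. If $\psi$ has degree at most
$q-1$ in $g_{ij}$, then $D_{ij}\psi$ is the coefficient of $g_{ij}^{q-1}$ in
$\psi$.

Let $\cD_s$ be the $k$-span of the operators
$D_{l_1l_1^\T}\cdots D_{l_sl_s^\T}$ with $l_1,\dots,l_s\in k^n$. Thus
$\cD_0=k$ and $\cD_s\cD_{s'}\subset\cD_{s+s'}$.

\begin{lemma}\label{lem:collide}
Let $c,b_1,\dots,b_m\in[n]$ be distinct, with $m\ge0$. Put
$D=D_{cc}D_{cb_1}\cdots D_{cb_m}$. Then $D\in\cD_{m+1}$, and
$DD_{b_ib_j}\in\cD_{m+2}$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $\be_1,\dots,\be_n$ be the standard basis of $k^n$, and let
$\varepsilon\in k^\times$. Put $l_0=\be_c$ and
$l_i=\be_c+\varepsilon\be_{b_i}$. Then
\[
 l_il_i^\T-l_0l_0^\T=\varepsilon\,(E_{cb_i}+\varepsilon E_{b_ib_i}).
\]
By \eqref{eq:rules}, the operator
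$D(\varepsilon)=D_{cc}\prod_{i=1}^mD_{E_{cb_i}+\varepsilon E_{b_ib_i}}$ lies in
$\cD_{m+1}$.

For $l=\be_c+\varepsilon\be_{b_i}+\varepsilon\be_{b_j}$ we have
\[
 ll^\T-l_il_i^\T-l_jl_j^\T+l_0l_0^\T=\varepsilon^2E_{b_ib_j}.
\]
So \eqref{eq:rules} also gives $D(\varepsilon)D_{b_ib_j}\in\cD_{m+2}$.

The operator $D(\varepsilon)$ is a polynomial in $\varepsilon$, and $k$ is
infinite. Both memberships therefore hold at $\varepsilon=0$ as well.
\end{proof}

\subsection{Shrinking a chain}

\begin{lemma}\label{lem:move}
Let $K_1\subseteq K_2\subsetneq K_3\subsetneq\dots\subsetneq K_m$ be nonempty
subsets of $[n]$, with $m\ge2$. Choose $c\in K_1$, and choose
$b_i\in K_i\setminus K_{i-1}$ for $3\le i\le m$. Put
\[
 K_i'=K_i\setminus\{c\}\quad(i=1,2),\qquad
 K_i'=K_i\setminus\{c,b_i\}\quad(i\ge3).
\]
Then $K_1'\subseteq\dots\subseteq K_m'$, and
\[
 D_{cc}D_{cb_3}\cdots D_{cb_m}\prod_{i=1}^m\Delta(K_i)^\kappa
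 =\pm\prod_{i=1}^m\Delta(K_i')^\kappa .
\]
\end{lemma}

\begin{proof}
The new sets are nested because $b_i\notin K_{i-1}$.

Suppose $m\ge3$. The variable $g_{cb_m}$ occurs only in the minor
$\Delta(K_m)$. That minor has degree two in it, with leading coefficient
$-\Delta(K_m')$. As $2\kappa=q-1$, the operator $D_{cb_m}$ replaces
$\Delta(K_m)^\kappa$ by $\pm\Delta(K_m')^\kappa$ and leaves the other factors
unchanged. The new factor involves no entry of row $c$. The same argument
therefore applies in turn to $D_{cb_{m-1}},\dots,D_{cb_3}$.

After these steps, $g_{cc}$ occurs only in $\Delta(K_1)$ and $\Delta(K_2)$.
Both are linear in it, with coefficients $\Delta(K_1')$ and $\Delta(K_2')$. The
product has degree $q-1$ in $g_{cc}$, and $D_{cc}$ extracts its leading
coefficient.
\end{proof}

We call this operation the \emph{move} $(c;b_3,\dots,b_m)$, and we call the
$b_i$ its \emph{leaves}. Empty sets are discarded after each move. A move
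subtracts $(1,1,2,\dots,2)$ from the sequence of sizes, so it lowers the total
size by $2(m-1)$. By Lemma~\ref{lem:collide}, its operator lies in $\cD_{m-1}$.

\begin{lemma}\label{lem:reduce}
Let $t\le n$. There are an integer $s\ge0$, an operator $D\in\cD_s$, and a set
$B\subset[n]$ with
\[
 D(\sigma_t^\kappa)=\pm\Delta(B)^\kappa,\qquad 2s+|B|=w(t),\qquad |B|\le2 .
\]
If $t\notin\{2,3,4\}$, we can arrange that $|B|\le1$.
\end{lemma}

\begin{proof}
For $t\le0$, take $s=0$ and $B=\emptyset$. Otherwise start from the chain
$\dots\subset[t-2]\subset[t]$ and perform moves. We first track only the sizes.

For even $t\ge8$, four moves give
\begin{align*}
 (2,4,6,\dots,t)&\to(1,3,4,6,\dots,t-2)\to(2,2,4,\dots,t-4)\\
 &\to(1,1,2,\dots,t-6)\to(2,\dots,t-8).
\end{align*}
For odd $t\ge9$, they give
\begin{align*}
 (1,3,5,\dots,t)&\to(2,3,5,\dots,t-2)\to(1,2,3,5,\dots,t-4)\\
 &\to(1,1,3,\dots,t-6)\to(1,\dots,t-8).
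\end{align*}
Dots denote steps of two, and $(2,\dots,t-8)$ is empty for $t=8$. Each sequence
is strictly increasing from its second entry on, so every move is allowed.
Thus four moves replace $t$ by $t-8$.

For $t=1,2$ the chain is already a single set. For $3\le t\le7$ we have
\begin{gather*}
 (1,3)\to(2),\qquad (2,4)\to(1,3)\to(2),\qquad
 (1,3,5)\to(2,3)\to(1,2)\to(1),\\
 (2,4,6)\to(1,3,4)\to(2,2)\to(1,1)\to\emptyset,\\
 (1,3,5,7)\to(2,3,5)\to(1,2,3)\to(1,1)\to\emptyset .
\end{gather*}
The product of the operators of these moves proves the first assertion. We get
$|B|=2$ exactly when $t\equiv2,3,4\pmod 8$.

Suppose now that $t\equiv2,3,4\pmod8$ and $t\ge10$. The procedure passes
through the sizes $(1,3,4,6,8)$, $(1,2,3,5,7)$, or $(2,2,4,6,8)$,
respectively. At that stage, relabel the indices so that the sets are initial
intervals, and continue as follows. Sets are written as strings of digits.
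\begin{align*}
 t\equiv2:\quad&(1,\,123,\,1234,\,123456,\,12345678)
   \xrightarrow{(1;4,5,7)}(23,\,23,\,2346,\,234568)\\
  &\xrightarrow{(2;6,8)}(3,\,3,\,34,\,3456)
   \xrightarrow{(3;4,6)}(45);\\[4pt]
 t\equiv3:\quad&(1,\,12,\,123,\,12345,\,1234567)
   \xrightarrow{(1;3,4,6)}(2,\,2,\,235,\,23457)\\
  &\xrightarrow{(2;3,7)}(5,\,345)
   \xrightarrow{(5;\,)}(34);\\[4pt]
 t\equiv4:\quad&(12,\,12,\,1234,\,123456,\,12345678)
   \xrightarrow{(1;3,5,7)}(2,\,2,\,24,\,2346,\,234568)\\
  &\xrightarrow{(2;4,3,8)}(46,\,3456)
   \xrightarrow{(4;\,)}(6,\,356)
   \xrightarrow{(6;\,)}(35).
\end{align*}
In each case the final set $\{b,b'\}$ consists of two leaves of the first
displayed move. Let $D\in\cD_s$ be the product of the operators of all the
moves. Since the operators commute, we may group $D_{bb'}$ with the first
displayed move. Lemma~\ref{lem:collide} then gives $DD_{bb'}\in\cD_{s+1}$.
Finally,
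\[
 DD_{bb'}(\sigma_t^\kappa)
 =\pm D_{bb'}\bigl((g_{bb}g_{b'b'}-g_{bb'}^2)^\kappa\bigr)=\pm1 .
\]
So we may replace $s$ by $s+1$ and take $B=\emptyset$.
\end{proof}

Call a pair $(t,h)$ \emph{exceptional} if it is $(2,1)$, $(3,2)$, or $(4,3)$.
These are the pairs with $t\in\{2,3,4\}$ and $2h=w(t)$. In the next proposition
and in Section~\ref{sec:descent} we allow any $h\ge0$.

\begin{proposition}\label{prop:monomial}
Let $t\le n$ and $0\le h\le n$, with $(t,h)$ not exceptional. For some
$\gamma\in\GL_n(k)$, the polynomial $(\sigma_t^\gamma)^\kappa$ contains a
monomial $\prod_{i\le j}g_{ij}^{m_{ij}}$ with all $m_{ij}\le q-1$ and with the
following property.
\begin{enumerate}
\item[(a)] If $2h\le w(t)$, then $m_{11}=\dots=m_{hh}=q-1$.
\item[(b)] If $2h>w(t)$, then the monomial involves only $g_{11},\dots,g_{hh}$,
and $m_{hh}\le\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s$ and $B$ from Lemma~\ref{lem:reduce}, with $|B|\le1$ unless
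$t\in\{2,3,4\}$. Put $b=|B|$. Define $m_i=q-1$ for $i\le s$, $m_i=\kappa$ for
$s<i\le s+b$, and $m_i=0$ for $i>s+b$.

The operator $\prod_{i\in B}\partial_{E_{ii}}^{(\kappa)}$ sends
$\Delta(B)^\kappa$ to $1$, and $E_{ii}=\be_i\be_i^\T$. By the definition of
$\cD_s$, there are therefore vectors $l_1,\dots,l_{s+b}\in k^n$ with
\begin{equation}\label{eq:nonzero}
 \Bigl(\prod_{i=1}^{s+b}\partial^{(m_i)}_{l_il_i^\T}\Bigr)(\sigma_t^\kappa)\ne0 .
\end{equation}
This expression is a constant, because $\sum m_i=\kappa w(t)$.

In case (a) we have $2h\le2s+b$. Hence $h\le s$, unless $b=2$ and $h=s+1$, and
that case is exceptional. In case (b) we have $2h>2s+b$ with $b\le2$. Hence
$h\ge s+b$ and $h>s$, so $m_h\le\kappa$. In this case choose $l_i$ arbitrarily
for $s+b<i\le h$.

In both cases,
\begin{equation}\label{eq:open}
 \Bigl(\prod_{i=1}^{h}\partial^{(m_i)}_{l_il_i^\T}\Bigr)(\sigma_t^\kappa)
 \notin\nn^{[q]} .
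\end{equation}
In case (b) this is \eqref{eq:nonzero}. In case (a) it follows from
\eqref{eq:nonzero} because the remaining operators preserve $\nn^{[q]}$.

Condition \eqref{eq:open} is Zariski open in $(l_1,\dots,l_h)$. Since $h\le n$,
we may assume that these vectors are the first $h$ columns of an invertible
matrix $\gamma$. Then $\gamma E_{ii}\gamma^\T=l_il_i^\T$, so
\[
 \Bigl(\prod_{i=1}^h\partial_{E_{ii}}^{(m_i)}\Bigr)
 \bigl((\sigma_t^\gamma)^\kappa\bigr)\notin\nn^{[q]} .
\]
These operators preserve $\nn^{[q]}$. Hence $(\sigma_t^\gamma)^\kappa$ contains
a monomial that lies outside $\nn^{[q]}$ and is divisible by
$\prod_{i\le h}g_{ii}^{m_i}$. This proves (a). In case (b), comparing degrees
shows that the monomial equals $\prod_{i\le h}g_{ii}^{m_i}$.
\end{proof}

\section{Removing an isotropic vector}\label{sec:descent}

\begin{lemma}\label{lem:homog}
Let $x$ be a closed point of an affine space over $k$, with local ring
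$(\cO_x,\mm_x)$. A homogeneous polynomial that lies in $\mm_x^{[q]}$ also lies
in $\mm^{[q]}$.
\end{lemma}

\begin{proof}
Let $z_i$ be the coordinates and $\psi$ the polynomial. The ideal generated by
the $(z_i-x_i)^q$ is primary, so $\psi$ lies in it before localization. Thus
$\psi(z+x)\in\mm^{[q]}$. The top-degree form of $\psi(z+x)$ is $\psi$, and
$\mm^{[q]}$ is a homogeneous ideal.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $M\ge2$, $n\ge1$, and $\fc=(g_{1n},\dots,g_{nn})\subset G_n$.
\begin{enumerate}
\item[(a)] For every proper homogeneous ideal $\fa\subset G_{n-1}$,
\[
 \nu_{M,n}(\fa G_n+\fc)\le\nu_{M-2,n-1}(\fa)+n(q-1).
\]
\item[(b)] If $\psi\in G_{n-1}$ is homogeneous and
$\mu_{M,n}\bigl(\psi\prod_{i=1}^ng_{in}^{q-1}\bigr)\notin\mm^{[q]}$, then
$\mu_{M-2,n-1}(\psi)\notin\mm^{[q]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the point with $v_{1n}=1$ and all other coordinates zero. Its Gram
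matrix is zero, so $\mu(\fc)\subset\mm_x$.

For $i<n$, consider the vector $v_i'=v_i-(v_{1i}/v_{1n})v_n$ over $\cO_x$. Its
first coordinate is zero. Let $z_i$ be the vector formed by its coordinates
$2,\dots,M-1$; these lie in $\mm_x$. For $i,j<n$,
\[
 \langle z_i,z_j\rangle=\langle v_i',v_j'\rangle
 \equiv\langle v_i,v_j\rangle\pmod{\mu(\fc)\cO_x}.
\]
Let $\rho:S_{M-2,n-1}\to\cO_x$ send the $i$th column to $z_i$. Then
$\rho(\mm^{[q]})\subset\mm_x^{[q]}$, and
$\mu_{M,n}(\psi)\equiv\rho(\mu_{M-2,n-1}(\psi))$ modulo $\mu(\fc)\cO_x$ for all
$\psi\in G_{n-1}$. Hence
\begin{equation}\label{eq:local}
 \mu_{M-2,n-1}(\psi)\in\mm^{[q]}\ \Longrightarrow\
 \mu_{M,n}(\psi)\in\mm_x^{[q]}+\mu(\fc)\cO_x .
\end{equation}
Since $\fc$ has $n$ generators, we also have
$\mu(\fc)^{n(q-1)+1}\subset\mm_x^{[q]}$. Together with \eqref{eq:local} and
Lemma~\ref{lem:homog}, this proves (b).

For (a), put $N=\nu_{M-2,n-1}(\fa)$. Let $\fa'$ and $\fc'$ be the ideals of
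$\cO_x$ generated by $\rho(\mu_{M-2,n-1}(\fa))$ and $\mu(\fc)$, respectively.
Then $\mu(\fa G_n+\fc)$ generates $\fa'+\fc'$, and
\[
 (\fa'+\fc')^{N+n(q-1)+1}\subset(\fa')^{N+1}+(\fc')^{n(q-1)+1}
 \subset\mm_x^{[q]} .
\]
Apply Lemma~\ref{lem:homog} to the images of homogeneous generators of
$(\fa G_n+\fc)^{N+n(q-1)+1}$.
\end{proof}

\begin{corollary}\label{cor:upper}
For $M,n\ge1$ and $t=2n-M$,
\[
 \nu_{M,n}(\nn)\le(q-1)\Bigl(\binom{n+1}2-\frac{w(t)}2\Bigr).
\]
\end{corollary}

\begin{proof}
If $t\le0$, this holds because $\nn$ has $\binom{n+1}2$ generators.

Otherwise write $M=2u+\epsilon$ with $\epsilon\in\{0,1\}$, and put $r=n-u\ge1$.
Then $t=2r-\epsilon$ and $w(t)=r(r+1-\epsilon)$. The ring $S_{\epsilon,r}$ has
$\epsilon r$ variables, so $\nu_{\epsilon,r}(\nn)\le\epsilon r(q-1)/2$ for
degree reasons. Applying Lemma~\ref{lem:descent}(a) $u$ times gives
\[
 \frac{\nu_{M,n}(\nn)}{q-1}\le\sum_{i=r+1}^n i+\frac{\epsilon r}2
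 =\binom{n+1}2-\frac{r(r+1-\epsilon)}2 .\qedhere
\]
\end{proof}

For $0\le h\le n$, let $\fa_{n,h}\subset G_n$ be the ideal generated by all the
variables except $g_{11},\dots,g_{hh}$. Let $\pi_{n,h}$ be the product of these
generators. The equations $\mu(\fa_{n,h})=0$ say that the $n$ vectors are
pairwise orthogonal and that the last $n-h$ are isotropic. For $n=h$ they
generate $I_{M,h}$.

\begin{proposition}\label{prop:main}
Let $M,n\ge1$, $0\le h\le n$, and $t=2n-M$. Suppose that $(t,h)$ is not
exceptional.
\begin{enumerate}
\item[(a)] If $2h\le w(t)$, then
$\nu_{M,n}(\fa_{n,h})=(q-1)\bigl(\binom{n+1}2-w(t)/2\bigr)$.
\item[(b)] If $2h>w(t)$, then
$\mu\bigl(g_{hh}^\kappa\,\pi_{n,h}^{q-1}\bigr)\notin\mm^{[q]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound in (a) follows from Corollary~\ref{cor:upper}. Replacing
$(M,n)$ by $(M+2,n+1)$ preserves $t$ and increases $M-n$. By
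Lemma~\ref{lem:descent}, the lower bound in (a) and statement (b) descend from
$(M+2,n+1)$ to $(M,n)$. We may therefore assume that $M>n$.

Take $\gamma$ and the exponents $m_{ij}$ from Proposition~\ref{prop:monomial}.
In case (a), put $\psi=\prod_{i\le j}g_{ij}^{q-1-m_{ij}}$. This is a monomial
in the generators of $\fa_{n,h}$, of degree $(q-1)\binom{n+1}2-\kappa w(t)$. In
case (b), put $\psi=g_{hh}^\kappa\pi_{n,h}^{q-1}$.

In both cases $\psi$ is a monomial, and $\psi\prod g_{ij}^{m_{ij}}$ has all
exponents at most $q-1$. Thus $\psi\,(\sigma_t^\gamma)^\kappa\notin\nn^{[q]}$.
Corollary~\ref{cor:transfer} gives $\mu(\psi)\notin\mm^{[q]}$, as required.
\end{proof}

As a by-product, the case $h=0$ shows that the ideal of all entries of the Gram
matrix, which defines the orthogonal nullcone, has $F$-pure threshold
$\binom{n+1}2-w(2n-M)/2$.

\section{Proofs of the main theorems}

Return to $h\ge2$, and take $n=h$. Write $S=S_{M,h}$, $I=I_{M,h}$, $R=S/I$,
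$t=2h-M$, and $f=\prod_{i<j}f_{ij}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We must show that $\nu_{M,h}(\fa_{h,h})=(q-1)\theta(M,h)$. Since $I$ has $e$
generators, the left side is at most $e(q-1)$. Equality holds exactly when
$f^{q-1}\notin\mm^{[q]}$. By \eqref{eq:num2}, Proposition~\ref{prop:main} thus
proves the theorem unless $(t,h)$ is exceptional.

The exceptional cases are $(M,h)=(1,2)$ and $(2,3)$, and $\theta=e$ in both. In
the first, $f=v_{11}v_{12}$, so $f^{q-1}\notin\mm^{[q]}$. In the second, write
$v_i=(x_i,y_i)$, so that
\[
 f=(x_1y_2+x_2y_1)(x_2y_3+x_3y_2)(x_3y_1+x_1y_3).
\]
The coefficient of $\prod_i(x_iy_i)^{q-1}$ in $f^{q-1}$ is
\[
 \sum_{a=0}^{q-1}\binom{q-1}{a}^3=\sum_{a=0}^{q-1}(-1)^a=1
 \quad\text{in }k .\qedhere
\]
\end{proof}

Since $k$ is an arbitrary algebraically closed field of characteristic $p$, it
suffices to prove the assertions about geometric fibers for fibers over
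$k$-points. For a graph $\Gamma$ and $y\in k^{E(\Gamma)}$, put
\[
 R_y=S/(f_{ij}-y_{ij}:ij\in E(\Gamma)),\qquad
 \widetilde R_y=S[T]/(f_{ij}-y_{ij}T^2:ij\in E(\Gamma)).
\]
The ring $\widetilde R_y$ is standard graded. The ring $R_y$ of the fiber is a
direct summand of $\widetilde R_y[T^{-1}]\cong R_y[T^{\pm1}]$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The $e$ quadrics $f_{ij}$ with $i<j$ are linearly independent. So $R$ is a
complete intersection exactly when they form a regular sequence. If $R$ is an
$F$-pure complete intersection, then (F1) gives $f^{q-1}\notin\mm^{[q]}$ for
some $q$. Theorem~\ref{thm:C} gives $\theta=e$. Hence $M\ge F(h)$, by
\eqref{eq:num1} and \eqref{eq:num2}.

Conversely, let $M\ge F(h)$. Then $\theta=e$, so $f^{q-1}\notin\mm^{[q]}$. By
(F1), $R$ is $F$-pure, and hence reduced. Suppose that an irreducible component
has codimension $c<e$. At a general closed point $x$ of it, $I$ is generated by
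$c$ elements. Thus $f^{q-1}\in I^{c(q-1)+1}\cO_x\subset\mm_x^{[q]}$, which
contradicts Lemma~\ref{lem:homog}. So the $f_{ij}$ with $i<j$ form a
homogeneous regular sequence.

It follows that $S$ is free over the polynomial ring generated by any subset of
them. Every $\Phi_\Gamma$ is therefore faithfully flat, with
complete-intersection fibers. Setting $T=0$ shows that
\[
 \prod_{ij\in E(\Gamma)}(f_{ij}-y_{ij}T^2)^{q-1}\notin(\mm,T)^{[q]} .
\]
By (F1), $\widetilde R_y$ is $F$-pure. Since $F$-purity passes to localizations
and direct summands, $R_y$ is $F$-pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1)$\Rightarrow$(3). By \eqref{eq:num1} we have $2h>w(t)$, so $(t,h)$ is not
exceptional. Proposition~\ref{prop:main}(b) gives
$f_{hh}^\kappa f^{q-1}\notin\mm^{[q]}$. As $\kappa\ge1$, we get
$f_{hh}f^{q-1}\notin\mm^{[q]}$. By (F1), $f_{hh}$ splits in $R$. Permuting the
columns shows that every $f_{ii}$ splits.

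A product of two elements that split also splits. Indeed, suppose that
$\varphi(c)=1$ and $\varphi'(c')=1$, where $\varphi$ belongs to the power $q$.
Then $a\mapsto\varphi'(\varphi((c')^{q-1}a))$ sends $cc'$ to $1$. Hence
$c=f_{11}\cdots f_{hh}$ splits, say $\varphi(c)=1$. It is a nonzerodivisor,
because $ca=0$ implies $a=\varphi(ca^q)=0$. The ring $R$ is reduced by
Theorem~\ref{thm:B}.

At a closed point of $\operatorname{Spec}R_c$ the Gram matrix is diagonal and
invertible, so $v_1,\dots,v_h$ are linearly independent. The numbers
$\langle v_i,\dot v_j\rangle$, for all $i$ and $j$, can then be prescribed
arbitrarily by choosing tangent vectors $\dot v_j$. Thus the differentials
$df_{ij}=\langle v_i,\dot v_j\rangle+\langle v_j,\dot v_i\rangle$, $i<j$, are
independent. So $R_c$ is regular, and $R$ is strongly $F$-regular by (F2).

\smallskip
(1)$\Rightarrow$(4). Flatness and the complete-intersection property were shown
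in the proof of Theorem~\ref{thm:B}. The elements $f_{ij}-y_{ij}T^2$ for the
edges $ij$, the elements $f_{ij}$ for the non-edges $i<j$, and $T$ together
generate the ideal $(I,T)$. This ideal has height $e+1$, so they form a
homogeneous regular sequence. Hence $\widetilde R_y$ is Gorenstein, and $R$ is
its quotient by a homogeneous regular sequence.

We have just shown that $R$ is strongly $F$-regular. By (F3),
$\widetilde R_y$ is strongly $F$-regular at its homogeneous maximal ideal. The
locus where this property fails is closed and stable under scaling, and it
misses the origin. It is therefore empty. In particular $\widetilde R_y$ is
normal and standard graded, so it is a domain. The direct summand $R_y$ of
$\widetilde R_y[T^{-1}]$ is thus a strongly $F$-regular domain.

\smallskip
(4)$\Rightarrow$(3)$\Rightarrow$(2). Take the zero fiber for the complete
graph, and use (F3).

\smallskip
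(2)$\Rightarrow$(1). This implication is known \cite[Section 8]{Xie}; we include
a short proof. The ring $R$ is normal and standard graded, so it is a domain.
We first argue as in \cite[Lemma 6.1]{Xie}. Each $f_{ii}$ is nonzero in $R$, and
their product equals the Gram determinant in $R$. Hence $M\ge h$. An orthonormal
frame is then a smooth point of $\operatorname{Spec}R$ of codimension $e$, so
$R$ is a complete intersection.

By (F3), $R$ is strongly $F$-regular, so $f_{hh}$ splits. By (F1),
$f_{hh}f^{q-1}\notin\mm^{[q]}$ for some $q$. Thus $\nu_{M,h}(\nn)>e(q-1)$.
Corollary~\ref{cor:upper} now gives $2h>w(t)$, which means that $M>F(h)$.
\end{proof}

\end{document}
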